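\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathcal H}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\R}{\mathcal R}
\newcommand{\Rh}{\widehat{\mathcal R}}
\newcommand{\cS}{\mathcal S}
\newcommand{\CC}{\mathbb C}
\newcommand{\symm}{\mathfrak S}
\newcommand{\wt}{\widetilde}
\newcommand{\ff}[1]{^{\underline{#1}}}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\Hom}{Hom}

\title{The weighted random-to-random family in the affine Hecke algebra}
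\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brauner, Commins, Grinberg and Saliola deformed the $k$-random-to-random shuffles to commuting elements of the Hecke algebra and computed their spectra. We lift this family to the affine Hecke algebra, which amounts to giving each card its own weight. We prove that the lifted operators commute, split them into blocks, and express their second-largest eigenvalue through the zeros of a $q$-derivative. For $q=1$, we describe all eigenvalues by a Wronskian equation and explain the commutativity without any recursion.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is a weighted form of the \emph{$k$-random-to-random shuffle}. In the classical shuffle, $k$ of the $n$ cards in a deck are drawn and then put back at uniformly random places. In the weighted shuffle, card $a$ has a weight $y_a$, and a $k$-set $A$ of cards is drawn with probability proportional to $y^A=\prod_{a\in A}y_a$.

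The unweighted case is well understood. Reiner--Saliola--Welker \cite{RSW} proved that the shuffles commute, and Dieker--Saliola \cite{DS} and Lafreni\`ere \cite{Laf} found their eigenvalues. The case $k=1$ was carried to the Hecke algebra $\HH_n$ in \cite{ABCCL}, and its mixing time was studied in \cite{BN,AW}. The most general spectral result is due to Brauner--Commins--Grinberg--Saliola \cite[Theorem 1]{BCGS}. They show that the deformed shuffles $\R_{n,k}\in\HH_n$ commute, give positive formulas for the eigenvalues, and identify the second-largest one.

For the simpler random-to-top shuffle, weights lead to the Tsetlin library, which was $q$-deformed in \cite{ABGS}. We know of no spectral formula for weighted random-to-random, even when $q=k=1$. The difficulty is that weights destroy the invariance under relabeling cards, so the shuffle no longer acts on one Specht module at a time.

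We work in the affine Hecke algebra $\A_n$, generated by $\HH_n$ and commuting elements $Y_1^{\pm1},\dots,Y_n^{\pm1}$. With $\B_{n,k}$ the $k$-bottom-to-random shuffle, put
\[
\Rh_{n,k}=\frac1{[k]!}\,\B_{n,k}^*\,Y_{n-k+1}\cdots Y_n\,\B_{n,k}.
\]
Each $y\in(\CC^\times)^n$ gives an $\A_n$-module $V(y)$ of dimension $n!$. When $q=1$, the element $\Rh_{n,k}$ acts on it as the weighted shuffle, up to normalization. Let $\theta_1,\dots,\theta_n$ be the zeros of the $q$-derivative of $t\prod_a(t-y_a)$; for $q=1$ these are its critical points. Call positive weights \emph{$q$-separated} if, of any two, the larger is at least $\max(q,q^{-1})$ times the smaller. For $q=1$ this is no restriction.

\begin{maintheorem}\label{main1}
Let $q>0$ and $y\in(\CC^\times)^n$.
\begin{enumerate}
\item \textsf{Commutativity (Theorem~\ref{thm:comm}):} The elements $\Rh_{n,0},\dots,\Rh_{n,n}$ commute in $\A_n$.
\item \textsf{Blocks (Theorem~\ref{thm:blocks}):} Under these elements, $V(y)$ splits into blocks $V(y)_\mu$ indexed by partitions with $|\mu|\le n$. The block $V(y)_\mu$ has dimension $\binom n{|\mu|}f^\mu$ and occurs $d^\mu$ times. Here $f^\mu$ and $d^\mu$ count the standard and the desarrangement tableaux of shape $\mu$.
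\item \textsf{Closed-form expressions (Theorem~\ref{thm:column}):} The eigenvalues of $\Rh_{n,k}$ on $V(y)_{(1^j)}$ are
\[
[k]!\qbinom{n+1}{k}\,e_k(\theta_i:i\in I),\qquad I\subseteq\{1,\dots,n\},\quad |I|=n-j.
\]
\item \textsf{Second-largest eigenvalue (Theorem~\ref{thm:second}):} Let $y$ be $q$-separated, $n\ge2$ and $1\le k\le n$. Then the $\theta_i$ can be ordered as $0<\theta_1\le\dots\le\theta_n$, the eigenvalues of $\Rh_{n,k}$ on $V(y)$ are real and nonnegative, and the second-largest is
\[
[k]!\qbinom{n+1}{k}\,e_k(\theta_3,\dots,\theta_n).
\]
\end{enumerate}
\end{maintheorem}

For example, suppose card $a$ is drawn with probability $y_a$ and reinserted uniformly. By (4), the spectral gap of this Markov chain is exactly
\[
\tfrac{n+1}{n}\,(\theta_1+\theta_2),
\]
where $\theta_1,\theta_2$ are the two smallest critical points of $t\prod_a(t-y_a)$. As in Aldous' spectral gap conjecture, proved in \cite{CLR}, one small block determines the gap for all choices of weights.

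For the symmetric group we can describe the spectrum of every block.

\begin{maintheorem}[All eigenvalues for $q=1$]\label{main2}
Let $q=1$ and $y\in(\CC^\times)^n$. Let $\mu$ have $\ell$ rows, and put $r=n-|\mu|$. On $V(y)_\mu$, the shuffles with $k>r$ vanish. A tuple $(E_0=1,E_1,\dots,E_r)$ is a joint eigenvalue of the others if and only if there are polynomials $f_i$ of degree $\mu_i+\ell-i$ and a constant $c\ne0$ such that
\[
\Wr\Big(f_1,\dots,f_\ell,\ \sum_{k=0}^r(n-\ell-k)!\,E_k\,t^{k+\ell-n-1}\Big)=c\,t^{-n-1}\prod_{a=1}^n(1+y_at).
\]
\end{maintheorem}

These results relate to \cite{BCGS} as follows. The quotient map $\A_n\to\HH_n$ with $Y_n\mapsto1$ sends $\Rh_{n,k}$ to $q^{\binom k2}\R_{n,k}$, so (1) contains their commutativity theorem. It also gives commuting families in the other cyclotomic quotients, such as the Hecke algebra of type $B$. For $q=1$ and unit weights, $\theta=(\frac1{n+1},1,\dots,1)$, and (4) becomes their value $k!\binom{n+1}k\binom{n-2}k$. For $q\ne1$, part (4) and their formula concern different $\A_n$-modules, and we obtain explicit eigenvalues only on the column blocks.

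The idea of an affine lift is theirs. A draft appendix, left uncompiled in the arXiv source of \cite{BCGS}, defines the same elements with $Y_i^{-1}$ in place of $Y_i$ and interprets them for $q=1$. It conjectures that they commute, and then withdraws the conjecture for $q\neq1$. The introduction of \cite{BCGS} also records Reiner's problem of explaining the commutativity at $q=1$ conceptually and without recursion. We give such an explanation in \S\ref{ss:ct}.

\subsection*{Outline of Proof Strategy}
Commutativity follows from Gelfand's trick: we expand $\Rh_{n,k}\Rh_{n,l}$ into terms that are each fixed by an anti-involution. The same anti-involution is used within an induction on $n$ in \cite{BCGS}. The blocks come from lifting kernel vectors, as in \cite{DS,ABCCL}. On a column block, the generating function of the shuffles is an exterior power of a single $n\times n$ matrix. For Theorem~\ref{main2}, we treat $n+1$ as a free parameter and show that at large negative integers the block operators become operators of Karp--Purbhoo \cite{KP}. For Theorem~\ref{main1}(4), we delete one card at a time, matching an operator inequality with an inequality between interlacing zeros.

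\subsection*{Organization of the paper}
\begin{itemize}
\item Section~\ref{s:back} contains the definitions and the results we quote.
\item Section~\ref{s:rel} proves the relations in $\A_n$ used throughout.
\item Section~\ref{s:comm} proves commutativity, and Section~\ref{s:blocks} constructs the blocks.
\item Section~\ref{s:spec} proves Theorem~\ref{main1}(3) and Theorem~\ref{main2}.
\item Section~\ref{s:ineq} proves Theorem~\ref{main1}(4).
\end{itemize}

\subsection*{Notation}
Scalars are complex, $q$ is a positive real number, and Hecke algebras act on the right. We write $[m]=(q^m-1)/(q-1)$ and $[m]\ff k=[m][m-1]\cdots[m-k+1]$. We use $[k]!$ and $\qbinom rk$ for $q$-factorials and $q$-binomials, $m\ff k$ for the ordinary falling factorial, and $e_k$ for the elementary symmetric polynomials. We abbreviate $c_{r,k}=q^{-k(r-k)}\qbinom rk$.

\section{Background and key definitions}\label{s:back}

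\subsection{The Hecke algebra $\HH_n$}
A reference for this subsection is \cite{Mat}. The algebra $\HH_n$ has generators $T_1,\dots,T_{n-1}$, subject to the braid relations and $(T_i-q)(T_i+1)=0$. It has a basis $(T_w)_{w\in\symm_n}$ and a linear anti-involution $*$ fixing each $T_i$. Let $P_{a,b}=P_{a,b}^*$ be the nonzero idempotent in the subalgebra generated by $T_a,\dots,T_{b-1}$ that satisfies $T_iP_{a,b}=P_{a,b}T_i=qP_{a,b}$ for $a\le i<b$. It equals $1$ if $a\ge b$.

The Jucys--Murphy elements $J_i=\sum_{a<i}q^{a-i}T_{(a,i)}$ commute and are fixed by $*$, and $J_i$ commutes with $T_a$ for $a\ne i-1,i$. The elements $L_i=1+(q-1)J_i$ satisfy $T_iL_iT_i=qL_{i+1}$. We write
\[
[z+J_i]:=[z]+q^zJ_i,\qquad\text{which equals }\frac{q^zL_i-1}{q-1}\text{ if }q\ne1.
\]
The algebra $\HH_n$ is semisimple, and its Specht modules $S^\lambda$ obey the usual branching and Pieri rules. For $\mu\vdash j$ and $\lambda\vdash p$, the product $\prod_{i=j+1}^p[z+J_i]$ acts on the $S^\mu$-isotypic part of $S^\lambda$ by $\prod_c[z+c]$, where $c$ runs over the contents of $\lambda\setminus\mu$.

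\subsection{The shuffles in $\HH_n$}
Put $\B_n=\sum_{i=1}^nT_{n-1}\cdots T_i$, with $\B_0=0$, and put $\B_{n,k}=\B_{n-k+1}\cdots\B_n$. Thus $\B_{n-k,l}\B_{n,k}=\B_{n,k+l}$. The shuffles of \cite{BCGS} are $\R_{n,k}=\B_{n,k}^*\B_{n,k}/[k]!$.

\begin{prop}\label{prop:known}
The following hold.
\begin{enumerate}
\item[(a)] \cite[Proposition 2.13]{BCGS} We have $\B_{n,k}=[k]!\,P_{n-k+1,n}\,\mathcal X_{n,k}$, where $[k]!\,P_{n-k+1,n}$ and $\mathcal X_{n,k}$ are sums of basis elements $T_w$.
\item[(b)] \cite[Proposition 3.8]{BCGS} For $1\le l\le n$, and with $T_0=0$,
\[
\B_n\B_{n,l}^*=\B_{n-1,l}^*T_{n-1}\cdots T_{n-l}\B_{n-l}+\B_{n-1,l-1}^*\sum_{i=n-l+1}^{n}T_{n-1}\cdots T_i\,[i+J_i].
\]
\item[(c)] \cite[Proposition 7.1]{ABCCL}, \cite[\S5.2]{BCGS} For $\mu\vdash j$, the kernel of $\B_j^*$ on $S^\mu$ has dimension $d^\mu$. The sum $\sum_{\mu\vdash j}d^\mu f^\mu$ is the number $d_j$ of derangements in $\symm_j$. Moreover $d^\varnothing=d^{(1,1)}=1$, and $d^{(j)}=0$ for $j\ge1$.
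\end{enumerate}
\end{prop}

\subsection{The shuffles in the affine Hecke algebra}
The algebra $\A_n$ (see \cite{Lus}) is generated by $\HH_n$ and commuting invertible elements $Y_1,\dots,Y_n$, subject to
\[
T_iY_{i+1}T_i=qY_i,\qquad T_iY_a=Y_aT_i\quad(a\ne i,i+1).
\]
It has the basis $Y^\alpha T_w$, with $\alpha\in\mathbb Z^n$ and $w\in\symm_n$. We extend $*$ by $Y_i^*=Y_i$. A polynomial in the $Y$'s that is symmetric in $Y_i,Y_{i+1}$ commutes with $T_i$. The inverses $X_i=Y_i^{-1}$ satisfy $T_iX_iT_i=qX_{i+1}$, just as the $L_i$ do. We write $Y_{a,b}=Y_a\cdots Y_b$, $X^I=\prod_{i\in I}X_i$ and $L^I=\prod_{i\in I}L_i$.

\begin{definition}
For $0\le k\le n$, let $\Rh_{n,k}=\frac1{[k]!}\B_{n,k}^*Y_{n-k+1,n}\B_{n,k}$.
\end{definition}

This element is fixed by $*$. By Proposition~\ref{prop:known}(a), it is defined over $\mathbb Z[q^{\pm1}]$. The map $Y_n\mapsto1$ sends $Y_iP_{n-k+1,n}$ to $q^{n-i}P_{n-k+1,n}$ for $i>n-k$, and so it sends $\Rh_{n,k}$ to $q^{\binom k2}\R_{n,k}$.

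Let $V(y)$ be the right $\A_n$-module induced from the character $Y_i\mapsto y_i$. It is the regular module over $\HH_n$. For $q=1$ it has a basis of decks $w$, with $wY_i=y_{w(i)}w$, and
\begin{equation}\label{eq:deck}
w\,\Rh_{n,k}=\sum_{|A|=k}y^A\sum_{w'}w',
\end{equation}
where $w'$ runs over the decks that order the cards outside $A$ as $w$ does.

Call $y$ \emph{generic} if $y_a/y_b\notin\{1,q\}$ for $a\ne b$. In that case $\A_n$ acts on functions of the rearrangements $w=(w_1,\dots,w_n)$ of $y$ by the Demazure--Lusztig operators
\begin{equation}\label{eq:DL}
(fY_i)(w)=w_if(w),\qquad
(fT_i)(w)=\frac{(q-1)w_i}{w_i-w_{i+1}}f(w)+\frac{w_i-qw_{i+1}}{w_i-w_{i+1}}f(ws_i).
\end{equation}
The indicator function of $y$ has weight $y$, and it generates this module because the last coefficient never vanishes. Comparing dimensions, we may identify this module with $V(y)$.

\section{The crucial relations}\label{s:rel}

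In this section $q\ne1$. The identities that do not involve the $L_i$ extend to $q=1$ by continuity.

\subsection{Sliding}
Write $u\sim_iv$ if $(T_i+1)(u-v)(T_i+1)=0$. If $u\sim_iv$, $a\le i<b$, and $g,h$ commute with $T_i$, then
\[
P_{a,b}\,guh\,P_{a,b}=P_{a,b}\,gvh\,P_{a,b}.
\]
We call this replacement \emph{sliding}. The element $X_{i+1}$ commutes with $L_i\in\HH_i$, and $X_iL_{i+1}=T_i^{-1}X_{i+1}L_iT_i$. Together with the defining relations and $*$, this gives
\begin{equation}\label{eq:slide}
L_{i+1}\sim_iqL_i,\quad X_{i+1}\sim_iqX_i,\quad Y_i\sim_iqY_{i+1},\quad
X_iL_{i+1}\sim_iL_iX_{i+1}\sim_iL_{i+1}X_i.
\end{equation}
In particular,
\begin{equation}\label{eq:slideJ}
[z+J_{i+1}]\,X_i\sim_iq^{-1}[z+1+J_i]\,X_{i+1}.
\end{equation}
Sliding each monomial of $e_k$ to the left also gives, for $P=P_{j+1,j+r}$,
\begin{equation}\label{eq:ek}
P\,e_k(Y_{j+1},\dots,Y_{j+r})=c_{r,k}\,P\,Y_{j+1,j+k}\,P.
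\end{equation}

\begin{lem}\label{lem:fixed}
Let $A,I,A'$ be disjoint subsets of $\{a,\dots,b\}$. Then $P_{a,b}X^AL^IX^{A'}P_{a,b}$ is fixed by $*$.
\end{lem}

\begin{proof}
Suppose that $i\ge a$, $i\notin I$ and $i+1\in I$. By \eqref{eq:slide}, interchanging $i$ and $i+1$ in all three sets only multiplies the element by a power of $q$. So we may assume that $I$ is an initial segment of $\{a,\dots,b\}$. Then $X^A$, $L^I$ and $X^{A'}$ commute, and each is fixed by $*$.
\end{proof}

We need one more rule. Let $Z$ stand for $L$ or $X$, and let $I\subseteq\{a,\dots,b\}$. Since $Z_iT_i=qT_i^{-1}Z_{i+1}$,
\begin{equation}\label{eq:shift}
Z^I\,T_b\cdots T_a=\tau_b\cdots\tau_a\,Z^{I+1},
\end{equation}
where $\tau_i=qT_i^{-1}$ for $i\in I$ and $\tau_i=T_i$ otherwise.

\subsection{Normal ordering}
For $P=P_{n-l+1,n}$ and $i>n-l$, we have $T_{n-1}\cdots T_iL_iP=L_nP$ and $T_{n-1}\cdots T_iP=q^{n-i}P$. Multiplying Proposition~\ref{prop:known}(b) by $P$ therefore yields
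\begin{equation}\label{eq:onestep}
\B_n\B_{n,l}^*=\Big(\B_{n-1,l}^*T_{n-1}\cdots T_{n-l}\B_{n-l}+[l]\,\B_{n-1,l-1}^*\,[n-l+1+J_n]\Big)P_{n-l+1,n}.
\end{equation}
For $a+b\le m$, put $o=m-a-b$ and define
\[
W^m_{a,b}=(T_{o+b}\cdots T_{o+1})(T_{o+b+1}\cdots T_{o+2})\cdots(T_{m-1}\cdots T_{m-b}),\qquad
G^m_{a,b}=\B_{m-a,b}^*\,W^m_{a,b}\,\B_{m-b,a}.
\]
Here $W^m_{a,b}$ has $a$ brackets of length $b$. For $a\ge1$, the element $\B_{m-b-1,a-1}$ commutes with the last bracket, so
\begin{equation}\label{eq:Grec}
G^m_{a,b}=G^{m-1}_{a-1,b}\,T_{m-1}\cdots T_{m-b}\,\B_{m-b}.
\end{equation}

\begin{prop}\label{prop:normal}
For $0\le k,l\le n$, the product $\B_{n,k}\B_{n,l}^*$ is a linear combination of the elements
\[
P_{n-k+1,n}\;G^{n-s}_{k-s,\,l-s}\;L^I\;P_{n-l+1,n},
\]
where $0\le s\le\min(k,l)$, $k+l-s\le n$ and $I\subseteq\{n-s+1,\dots,n\}$.
\end{prop}

\begin{proof}
We use induction on $k$. If $k=0$ or $l=0$, take $s=0$. Otherwise multiply \eqref{eq:onestep} on the left by $P_{n-k+1,n}\B_{n-1,k-1}$, so that its left side becomes $\B_{n,k}\B_{n,l}^*$.

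In the second term, expand $\B_{n-1,k-1}\B_{n-1,l-1}^*$ by induction. The factor $[n-l+1+J_n]$ is a combination of $1$ and $L_n$, and it commutes with $\HH_{n-1}$. We obtain terms of the required form, with $s$ increased by one.

The first term occurs only if $l<n$. Expand $\B_{n-1,k-1}\B_{n-1,l}^*$ by induction, and use the relation $P_{n-l,n-1}T_{n-1}\cdots T_{n-l}=T_{n-1}\cdots T_{n-l}P_{n-l+1,n}$. This produces terms
\[
P_{n-k+1,n}\;G^{n-1-s}_{k-1-s,\,l-s}\;L^I\,T_{n-1}\cdots T_{n-l}\,\B_{n-l}\;P_{n-l+1,n},
\]
with $s\le\min(k-1,l)$ and $I\subseteq\{n-s,\dots,n-1\}$. Apply \eqref{eq:shift} to $L^IT_{n-1}\cdots T_{n-s}$. The resulting $\tau_i$ commute with $\HH_{n-1-s}$ and act as scalars on $P_{n-k+1,n}$. The factor $L^{I+1}$ commutes with $T_{n-s-1}\cdots T_{n-l}\B_{n-l}\in\HH_{n-s}$. Now \eqref{eq:Grec} gives the required form.
\end{proof}

\section{Commutativity of the weighted shuffles}\label{s:comm}

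\subsection{The general case}

\begin{theorem}\label{thm:comm}
The elements $\Rh_{n,k}$ for $0\le k\le n$ commute. This holds over every commutative ring in which $q$ is invertible.
\end{theorem}

\begin{proof}
The claim consists of Laurent polynomial identities in $q$, so we may take $q>1$. Since $*$ reverses products and fixes each shuffle, it is enough to show that $*$ fixes $\Rh_{n,k}\Rh_{n,l}$.

By Proposition~\ref{prop:normal}, this product is a linear combination of elements
\begin{equation}\label{eq:term}
\B_{n,p}^*\;Y_{n-k+1,n}\,W^{n-s}_{a,b}\,L^I\,Y_{n-l+1,n}\;\B_{n,p},
\end{equation}
where $a=k-s$, $b=l-s$, $p=a+b+s$ and $I\subseteq\{n-s+1,\dots,n\}$. Put $o=n-p$, $P=P_{o+1,n}$ and $U=Y_{o+1,n}\B_{n,p}$. Then $U=PU$, and \eqref{eq:term} equals
\[
U^*P\,X^{\{o+1,\dots,o+b\}}\,W^{n-s}_{a,b}\,L^I\,X^{\{o+1,\dots,o+a\}}\,PU.
\]
Applying \eqref{eq:shift} to each bracket of $W^{n-s}_{a,b}$ turns this into
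\[
U^*P\,X^{\{o+a+1,\dots,o+a+b\}}\,L^I\,X^{\{o+1,\dots,o+a\}}\,PU.
\]
The three index sets are disjoint, because $o+a+b=n-s$. By Lemma~\ref{lem:fixed}, the element is fixed by $*$.
\end{proof}

\subsection{A proof without recursion for $q=1$}\label{ss:ct}
Let $R(u)=\sum_ku^k\Rh_{n,k}$ act on decks as in \eqref{eq:deck}. The $(w,w')$ entry of $R(u)R(v)$ is
\[
\sum_{A,B}u^{|A|}v^{|B|}y^Ay^B\,\nu(A,B),
\]
where $\nu(A,B)$ counts the decks that agree with $w$ outside $A$ and with $w'$ outside $B$. Fix $C=A\cap B$ and $S=A\triangle B$. This fixes $y^Ay^B$. We show that the corresponding part of the sum is symmetric in $u$ and $v$.

That part is zero unless $w$ and $w'$ order the cards outside $C\cup S$ in the same way. These cards then cut the deck into gaps. Say that $c\in S$ lies in gap $g(c)$ of $w$ and in gap $g'(c)$ of $w'$. A deck counted by $\nu(A,B)$ places $B\setminus A$ as $w$ does and $A\setminus B$ as $w'$ does. The two sets are interleaved freely within each gap, and $C$ is inserted anywhere. If gap $g$ receives $a_g$ cards of $A\setminus B$ and $b_g$ cards of $B\setminus A$, then
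\[
\nu(A,B)=n\ff{|C|}\prod_g\binom{a_g+b_g}{a_g}.
\]
Now $\binom{a+b}a$ is the constant term of $(1+z)^a(1+z^{-1})^b$. Introduce one variable $z_g$ per gap, and sum over the splittings of $S$. Up to a factor independent of $u$ and $v$, we obtain the constant term of
\[
(uv)^{|C|}\prod_{c\in S}\Big(u+v+u\,z_{g'(c)}+v\,z_{g(c)}^{-1}\Big).
\]
Rescaling every $z_g$ by $v/u$ preserves the constant term and interchanges $u$ and $v$. Hence $R(u)R(v)=R(v)R(u)$.

\section{The block decomposition}\label{s:blocks}

Put $N=n+1$. We will later delete cards while keeping $N$ fixed, so we make the next definition for any $m\le n$.

\begin{definition}\label{def:Q}
Let $m=j+r$ and $P=P_{j+1,m}$. For $0\le k\le r$, define
\[
Q_k=c_{r,k}\;P\prod_{i=j+1}^{j+k}[N-k+J_i]\;Y_{j+1,j+k}\,P\ \in\A_m,
\]
and put $Q_k=0$ for $k>r$. For an $\A_m$-module $V$ and $\mu\vdash j$, let $V_\mu=\Hom_{\HH_j}(S^\mu,VP)$.
\end{definition}

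The $Q_k$ commute with $\HH_j$, so they act on $V_\mu$. The $\HH_j$-module $V(y)P$ is free of rank $\binom mj$, whence $\dim V(y)_\mu=\binom mjf^\mu$. The characteristic polynomial on $V(y)_\mu$ of any linear combination of the $Q_k$ is continuous in $(q,y)$.

\begin{theorem}\label{thm:blocks}
For every finite-dimensional $\A_n$-module $V$, there is a linear isomorphism
\[
V\cong\bigoplus_{|\mu|\le n}V_\mu^{\oplus d^\mu}
\]
under which $\Rh_{n,k}$ acts on each summand as $Q_k$.
\end{theorem}

\begin{proof}
Let $K_j=\{v\in VP_{j+1,n}:v\B_j^*=0\}$ and $r=n-j$. By Proposition~\ref{prop:known}(c), we have $K_j\cong\bigoplus_{\mu\vdash j}V_\mu^{\oplus d^\mu}$, compatibly with the $Q_k$. Define $\Psi:\bigoplus_jK_j\to V$ by sending $v\in K_j$ to $v\B_{n,r}$.

Right multiplications by $\B_j$ and by $\B_j^*$ are adjoint for the inner product on $\HH_j$ in which the $T_w$ are orthogonal with squared norm $q^{\operatorname{inv}(w)}$. So $1=a+b\B_j$ for some $a,b\in\HH_j$ with $a\B_j^*=0$. For any $v\in V$ we get
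\[
v\B_{n,r}=\Psi(vaP_{j+1,n})+vb\,\B_{n,r+1}.
\]
Using this for $r=0,1,\dots,n$ shows that $\Psi$ is onto. If $V$ is the regular $\HH_n$-module, the domain has dimension $\sum_j\binom njd_j=n!$, so $\Psi$ is bijective. Since $\Psi$ uses only the $\HH_n$-action and respects direct sums, it is bijective for every $V$.

Let $v\in K_j$. If $r=0$, then $v\B_n^*=0$. If $r\ge1$, applying $*$ to \eqref{eq:onestep} with $l=r$ gives
\[
v\B_{n,r}\B_n^*=[r]\,v\,[j+1+J_n]\,\B_{n-1,r-1}.
\]
The vector $v[j+1+J_n]$ is again killed by $\B_j^*$, and it is fixed by $P_{j+1,n-1}$. So we can iterate. We find that $v\B_{n,r}\Rh_{n,k}=0$ for $k>r$. For $k\le r$ and $P=P_{j+1,n}$, we find
\[
v\B_{n,r}\Rh_{n,k}=\qbinom rk\,v\,P\prod_{i>n-k}[j+1+J_i]\;X^{\{j+1,\dots,n-k\}}\,P\;Y_{j+1,n}\,\B_{n,r}.
\]
Use \eqref{eq:slideJ} to exchange the index of each of the $k$ brackets with those of all $r-k$ factors $X_i$. This contributes $q^{-k(r-k)}$ and raises $j+1$ to $N-k$. The result is $vQ_k\B_{n,r}$.
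\end{proof}

If $V=S^\lambda$ with $Y_n$ acting as $1$, then $V_\mu$ is a line when $\lambda\setminus\mu$ is a horizontal strip and is zero otherwise. This is the indexing of eigenvalues found in \cite{DS,ABCCL,BCGS}.

\section{Formulas for the spectra}\label{s:spec}

\subsection{Column blocks}
For $y=(y_1,\dots,y_m)$ with $m\le n$, define the multiset $\theta(y)=(\theta_1,\dots,\theta_m)$ by
\begin{equation}\label{eq:theta}
e_k(\theta)=\frac{[N-k]}{[N]}\,e_k(y)\qquad(0\le k\le m).
\end{equation}
For $m=n$, these are the numbers in the introduction. We identify $V(y)_{(1^j)}$ with
\[
V_j^-=\{v\in V(y)P_{j+1,m}: vT_i=-v\text{ for }i<j\}.
\]

\begin{theorem}\label{thm:column}
The joint eigenvalues of the $Q_k$ on $V_j^-$, listed with multiplicity, are $[N]\ff k\,e_k(\theta_i:i\in I)$ for the $r$-subsets $I$ of $\{1,\dots,m\}$.
\end{theorem}

\begin{proof}
By continuity we may take $y$ generic. Let $1\le k\le r$. The element
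\[
\partial=\sum_{i=0}^j(-q)^{-i}\,T_jT_{j-1}\cdots T_{j-i+1}
\]
acts on $V_j^-$ as a multiple of the antisymmetrizer of $\HH_{j+1}$, so it maps $V_j^-$ to $V_{j+1}^-$.

\emph{Step 1: a formula for $Q_k$.} Let $v\in V_j^-$ and $P'=P_{j+1,j+k}$. By Pieri's rule, $v=v_++v_-$, where the summands have $\HH_{j+k}$-types $(k+1,1^{j-1})$ and $(k,1^j)$; if $j=0$, then $v_+=0$. The two strips over $(1^j)$ have contents $1,\dots,k$ and $-j,1,\dots,k-1$. Hence
\[
v\prod_{i=j+1}^{j+k}[N-k+J_i]=[N]\ff k\Big(v-\frac{q^{N-k-j}[j+k]}{[N]}\,v_-\Big).
\]
The first shape has only $j$ rows, so $v_+\partial=0$. The second has only $k$ columns, so for $j\ge1$ we have $0=[k+1]v_-P_{j,j+k}=v_-+[k]v_-T_jP'$. It follows that
\[
v\partial P'=\Big(1+\frac{q^{-1}+\dots+q^{-j}}{[k]}\Big)v_-=\frac{[j+k]}{q^j[k]}\,v_-.
\]
Eliminate $v_-$, and apply \eqref{eq:ek} to the positions $j+1,\dots,m$ and to the positions $j+2,\dots,m$. Since $[k]c_{r,k}=q^{k-r}[r]c_{r-1,k-1}$, we obtain
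\begin{equation}\label{eq:Qcol}
\frac{vQ_k}{[N]\ff k}=v\,e_k(Y_{j+1},\dots,Y_m)-\frac{q^{N-r}}{[N]}\,v\,\partial\,e_{k-1}(Y_{j+2},\dots,Y_m)\,Y_{j+1}\,[r]P_{j+1,m}.
\end{equation}

\emph{Step 2: the exterior algebra.} In the model \eqref{eq:DL}, the space $V_j^-$ consists of the functions
\[
f(w)=g(w_1,\dots,w_j)\prod_{a<b\le j}\frac{w_a-qw_b}{w_a-w_b}
\]
with $g$ alternating. Regard $g$ as an element of $\bigwedge^j\CC^m$. Let $\xi_a$ and $\iota_a$ denote wedging and contracting with the $a$-th basis vector.

Suppose $f$ is supported where $\{w_1,\dots,w_j\}$ is a given set $S$. Then $f\partial$ is determined by its values where $\{w_2,\dots,w_{j+1}\}=S$. Only the longest term of $\partial$ contributes there, through the second summand of \eqref{eq:DL} in every factor. Thus $\partial$ acts as $(-q)^{-j}\sum_c\xi_c$.

Next let $f\in V_{j+1}^-$, and let $f_a$ be its part supported where $w_{j+1}=y_a$. The function
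\[
[r]f_aP_{j+1,m}=f_a(1+T_{j+1}+\dots+T_{j+1}\cdots T_{m-1})
\]
is symmetric in the last $r$ entries, so it is determined by its values where $w_m=y_a$. Again only the longest term contributes. Thus $Y_{j+1}[r]P_{j+1,m}$ acts as
\[
(-1)^j\sum_a\kappa_ay_a\,\iota_a,\qquad\text{where }\kappa_a=\prod_{b\ne a}\frac{qy_a-y_b}{y_a-y_b}.
\]

Now pass to complementary subsets, using the automorphism of the vector space $\bigwedge\CC^m$ that interchanges each $\xi_a$ with $\iota_a$. Put $D=\operatorname{diag}(y)$ and $\gamma=q^{N-m}/[N]$. Writing operators on the left, \eqref{eq:Qcol} becomes
\[
\sum_k\frac{Q_k\,t^k}{[N]\ff k}
={\textstyle\bigwedge^r}(1+tD)-\gamma t\Big(\sum_a\kappa_ay_a\xi_a\Big){\textstyle\bigwedge^{r-1}}(1+tD)\Big(\sum_c\iota_c\Big)
={\textstyle\bigwedge^r}(1+t\Theta),
\]
where $\Theta_{ac}=y_a(\delta_{ac}-\gamma\kappa_a)$ is a rank-one perturbation of $D$.

\emph{Step 3: the eigenvalues of $\Theta$.} Let $F(t)=\prod_a(1+y_at)$ and $\sigma(t)=\sum_a\kappa_ay_at/(1+y_at)$. We may assume $q\ne1$. Partial fractions give $F(t/q)/F(t)=1-(q-1)q^{-m}\sigma(t)$. Therefore
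\[
\det(1+t\Theta)=F(t)\big(1-\gamma\sigma(t)\big)=\frac{q^NF(t/q)-F(t)}{q^N-1}=\prod_i(1+\theta_it).
\]
Triangularizing $\Theta$ completes the proof.
\end{proof}

\begin{example}
Let $m=n=4$ and $y=(q^{-2},q^{-1},1,q)$. Then $\theta=(q^{-2},q^{-1},1,q/[5])$. The last two entries give the eigenvalues $[5]+q$ for $k=1$ and $q[4]$ for $k=2$. After division by $q^{\binom k2}$, these are the values listed in \cite{BCGS} for the strip $(2,1,1)\setminus(1,1)$.
\end{example}

\subsection{All blocks for $q=1$}
We use the following result, which refines work of Mukhin--Tarasov--Varchenko \cite{MTV}. For a $d$-dimensional space of polynomials, the Pl\"ucker coordinate indexed by $\lambda$ is the minor on the exponents $\lambda_i+d-i$, computed in the basis $t^i/i!$.

\begin{theorem}[{\cite[Theorem 1.3(i),(iv),(v)]{KP}}]\label{thm:KP}
Let $z_1,\dots,z_p\in\CC$. There are commuting elements $\beta^\lambda\in\CC[\symm_p]$, indexed by partitions, with
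\[
\beta^{(i)}=\sum_{|B|=i}\ \sum_{\sigma\in\symm_B}\sigma\prod_{a\notin B}z_a,
\]
and with the following property. If $\nu\vdash p$ has $d$ parts, then their joint eigenvalues on $S^\nu$ are, up to scaling, exactly the Pl\"ucker coordinates of the spaces that have a basis of degrees $\nu_i+d-i$ and Wronskian proportional to $\prod_a(t+z_a)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main2}]
Let $m=n$ and $j=|\mu|$. In this proof only, we let $N$ in Definition~\ref{def:Q} vary over
\[
\Omega=\{N\in\CC:\ \ell-N+k\notin\{0,1,\dots,n\}\text{ for }0\le k\le r\}.
\]
This set is cofinite, and it contains $n+1$ because $\ell+r\le n$. We prove, for all $N\in\Omega$, that the joint eigenvalues of the $Q_k$ on $V(y)_\mu$ are the tuples $E$ for which
\begin{equation}\label{eq:WrN}
\Wr(f_1,\dots,f_\ell,\,t^{\ell-N}g)=c\,t^{-N}\prod_a(1+y_at),\qquad g=\sum_{k=0}^r\frac{E_k\,t^k}{(N-\ell-1)\ff k},
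\end{equation}
can be solved with $\deg f_i=\mu_i+\ell-i$ and $c\ne0$. The theorem is the case $N=n+1$. Note that \eqref{eq:WrN} forces $\deg g=r$.

\emph{Step 1: a matrix for $Q_k$.} The space $V(y)P_{j+1,n}$ has a basis of words $s$ made of $j$ distinct cards. We have $\prod_{i=j+1}^{j+k}(z+J_i)=\sum_\sigma z^{c(\sigma)}\sigma$. Here $\sigma\in\symm_{j+k}$ has $1,\dots,j$ in distinct cycles, and $c(\sigma)$ counts its other cycles. Prescribe $\sigma(1),\dots,\sigma(j)$, with exactly $h$ of these points moved. Inserting the remaining $k-h$ points one at a time gives the total weight $(z+h)\cdots(z+k-1)$. With $z=N-k$, we obtain
\begin{equation}\label{eq:Qwords}
sQ_k=\sum_{|A|=k}y^A\,(N-1)\ff{k-h}\,s^A.
\end{equation}
Here $h$ is the number of letters of $s$ in $A$, and $s^A$ is the sum of all words obtained by replacing those letters with distinct cards that lie neither in $A$ nor in $s$.

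\emph{Step 2: $N=-M$ for an integer $M>n$.} Add a set $Z$ of $M$ new letters. Let $U$ be the span of the injective words of length $j$ on all $M+n$ letters, modulo the $\symm_{M+n}$-isotypic components with first row longer than $M+r$. By Pieri's rule, $U=\bigoplus_{\mu\vdash j}S^{(M+r,\mu)}\otimes S^\mu$.

The sum over all ways of filling one slot of a word vanishes in $U$, since it comes from words of length $j-1$. Now fix all but $h$ slots, and split the unused letters as $B\sqcup B'$. Changing one slot at a time shows that the sum of the fillings from $B$ is $(-1)^h$ times the sum of the fillings from $B'$.

Taking $B=Z$ shows that the words in the original cards span the invariants $U^{\symm_Z}$. They form a basis, because the invariants in $S^{(M+r,\mu)}$ have dimension $\binom njf^\mu$. This identifies $V(y)_\mu$ with the $\symm_Z$-invariants in $S^\nu$, where $\nu=(M+r,\mu)$. Taking $B=Z\cup A$ gives
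\[
\sum_{\sigma\in\symm_{Z\cup A}}\sigma s=(-1)^h(M+k-h)!\,s^A=(-1)^kM!\,(N-1)\ff{k-h}\,s^A.
\]
Set $z_a=0$ for $a\in Z$ and $z_a=1/y_a$ for each card $a$. Then $\beta^{(M)}$ is a nonzero multiple of the projection onto the $\symm_Z$-invariants. By \eqref{eq:Qwords}, the operator $Q_k$ equals $(-1)^k\beta^{(M+k)}/\beta^{(M)}$ on these invariants.

Apply Theorem~\ref{thm:KP} with $d=\ell+1$. The eigenvectors in the invariants correspond to the spaces whose coordinate indexed by $(M)$ is nonzero. The Wronskian vanishes to order exactly $M$ at $0$, so this means that the orders of vanishing in the space are $0,1,\dots,\ell-1,M+\ell$. The element of order $M+\ell$ is then proportional to
\[
\sum_k(-1)^kE_k\,\frac{t^{M+\ell+k}}{(M+\ell+k)!},
\]
and hence to $t^{\ell-N}g$. This gives \eqref{eq:WrN}. Conversely, any solution of \eqref{eq:WrN} spans such a space.

\emph{Step 3: continuation in $N$.} The $Q_k$ are polynomial in $N$, so by Step 2 they commute for all $N$. Let $\Sigma\subseteq\Omega\times\CC^r$ be the set of pairs $(N,E)$ in which $E$ is a joint eigenvalue. It is Zariski closed, has finite fibers over $\Omega$, and has no isolated points, by the continuity of eigenvalues. We claim the same for the set $\Sigma'$ defined by \eqref{eq:WrN}.

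Take the $f_i$ monic and in reduced echelon form, and rescale $g$ to be monic. The free coefficients form a point $x\in\CC^{j+r}=\CC^n$. A Wronskian of powers of $t$ is a power of $t$ times the Vandermonde determinant of the exponents. So for $N\in\Omega$, the expression $t^N\Wr(f_1,\dots,f_\ell,t^{\ell-N}g)$ is a polynomial of degree $n$, whose leading coefficient is nonzero and independent of $x$. Let $W_N(x)$ be its monic multiple. The same observation, applied to the terms of lowest order, shows that $W_N(x)=t^n$ only for $x=0$.

The map $W_N$ is homogeneous for the positive gradings obtained by rescaling $t$. Hence $(N,x)\mapsto(N,W_N(x))$ is a finite morphism from $\Omega\times\CC^n$ to itself, and is therefore open. The locus where $W_N(x)=\prod_a(t+1/y_a)$ is thus finite over $\Omega$ and has no isolated points. On this locus $g(0)\ne0$, so $E$ is a regular function there. Its image is $\Sigma'$, which proves the claim.

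Consequently $\Sigma$ and $\Sigma'$ are unions of irreducible curves that dominate $\Omega$. They agree over infinitely many $N$ by Step 2, so they are equal.
\end{proof}

\section{Inequalities}\label{s:ineq}

Again $N=n+1$ and $m=j+r\le n$. Until the last proof, we assume that $q\ne1$ and that $y_1,\dots,y_m$ are $q$-separated with strict inequalities. By \eqref{eq:DL}, all $T_i$ and $Y_i$ are then self-adjoint for the positive definite form
\[
\langle f,g\rangle=\sum_wf(w)\overline{g(w)}\prod_{a<b}\frac{qw_a-w_b}{w_a-w_b},
\]
and the $Y_i$ are positive. Inequalities between operators refer to this form.

\subsection{Deleting a card}
A tilde refers to the copy of $\A_{m-1}$ on the positions $2,\dots,m$. Thus $J_i=\wt J_i+h_i$ with $h_i=q^{1-i}T_{(1,i)}$, and $\wt L_i=1+(q-1)\wt J_i$. Put $\Lambda_k(z)=\prod_{i=j+1}^{j+k}[z+J_i]$, and define $\wt\Lambda_k(z)$ in the same way using $\wt J_i$.

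\begin{lem}\label{lem:peel}
Let $j,k\ge1$, $p=j+k$ and $P'=P_{j+1,p}$. Then
\[
P'\Lambda_k(z)P'=P'\Big(\wt\Lambda_k(z)+q^{z-k+1}[k]\,\wt\Lambda_{k-1}(z+1)\,h_p\Big)P'.
\]
\end{lem}

\begin{proof}
The case $k=1$ is clear, so let $k\ge2$. Put $T=T_{p-1}$, $D=T_{p-2}\cdots T_2$ and $U=DTD$. Then
\[
T_{(1,p-1)}=DT_1D^*,\quad T_{(1,p)}=TDT_1D^*T,\quad q^{p-1}L_p=TDT_1^2D^*T,\quad q^{p-3}\wt L_{p-1}=DD^*.
\]
The generators $T_2,\dots,T_{p-2}$ commute with $L_p$ and with $T_{(1,p)}$. The braid relations give $T_1(TDT_1)=(TDT_1)T_2$ and $UT_2=TU$. Hence
\[
q^{p-1}T_{(1,p-1)}L_p=UT_1T_2T_1U^*=TUT_1U^*T=q^{p-3}\,T\,\wt L_{p-1}T_{(1,p)}\,T.
\]
So $h_{p-1}L_p\sim_{p-1}q\wt L_{p-1}h_p$. Since also $h_p\sim_{p-1}qh_{p-1}$, we get
\[
h_{p-1}[z+J_p]\sim_{p-1}q^{-1}[z+2+\wt J_{p-1}]\,h_p.
\]
Write $\Lambda_k(z)=\Lambda_{k-1}(z)[z+J_p]$, and apply the induction hypothesis and this relation. The difference of the two sides of the lemma becomes $q^{z-k+1}P'\Phi h_pP'$, where
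\[
\Phi=q^{k-1}\wt\Lambda_{k-1}(z)+[k-1]\,\wt\Lambda_{k-2}(z+1)\,[z+2+\wt J_{p-1}]-[k]\,\wt\Lambda_{k-1}(z+1).
\]
This is a polynomial of degree at most one in each of $\wt L_{j+1},\dots,\wt L_{p-1}$. Slide its monomials to the left, using $\wt L_{i+1}\sim_iq\wt L_i$. We see that $P'\Phi h_pP'=0$ as soon as $\Phi$ vanishes under the substitution $\wt L_{j+i}\mapsto q^{w-z+i-1}$ for all $w$. After canceling $[w+1]\cdots[w+k-2]$, this is the identity
\[
q^{k-1}[w]+[k-1][w+k]=[k][w+k-1].\qedhere
\]
\end{proof}

With $P=P_{j+1,m}$, define
\[
\cS_k=Q_kY_{1,j}=c_{r,k}\,P\,\Lambda_k(N-k)\,Y_{1,j+k}\,P.
\]
This operator is self-adjoint, because $Y_{1,j+k}$ commutes with $\HH_{j+k}$. Moreover, $\cS_0$ is positive definite on $V(y)P$. For $j\ge1$, let $\wt\cS_k=c_{r,k}P\wt\Lambda_k(N-k)Y_{2,j+k}P$. It is the analogous operator for $(m-1,j-1)$, with the same $r$ and $N$.

\begin{prop}\label{prop:opineq}
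For $j\ge1$ and $1\le k\le r$,
\[
\cS_k\le Y_1\,\wt\cS_k+q^{N-r-1}[r-k+1]\,Y_1^2\,\wt\cS_{k-1}.
\]
\end{prop}

\begin{proof}
Let $p=j+k$, $C=T_1\cdots T_{p-2}$ and
\[
Z=P_{j,p-2}\prod_{i=j}^{p-2}[N-k+1+J_i]\in\HH_{p-2}.
\]
A horizontal strip added to a partition of $j-1$ has contents at least $1-j$, and $j+k<N$. So $Z\ge0$. We have $T_{(1,p)}=CT_{p-1}C^*$. Since $CT_i=T_{i+1}C$ for $i\le p-3$, we also have $PCZ=P\wt\Lambda_{k-1}(N-k+1)C$. Lemma~\ref{lem:peel} now gives
\[
\cS_k-Y_1\wt\cS_k=c_{r,k}[k]\,q^{N-2k+2-p}\;PC\,\big(ZY_{1,p-2}\big)\big(T_{p-1}Y_{p-1}Y_p\big)\,C^*P.
\]
The first bracket is positive semidefinite, and it commutes with $T_{p-1}$, $Y_{p-1}$ and $Y_p$. Since $T_{p-1}\le q$, the second bracket satisfies
\[
T_{p-1}Y_{p-1}Y_p=Y_{p-1}(T_{p-1}-q+1)Y_{p-1}\le Y_{p-1}^2.
\]
Substitute this bound. The element $Y_{1,p-1}$ commutes with $C$, and $CY_{p-1}C^*=q^{p-2}Y_1$. We obtain
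\[
\cS_k-Y_1\wt\cS_k\le\frac{c_{r,k}[k]}{c_{r,k-1}}\,q^{N-2k}\,Y_1^2\,\wt\cS_{k-1}.
\]
Finally, $c_{r,k}[k]/c_{r,k-1}=q^{2k-r-1}[r-k+1]$.
\end{proof}

\subsection{Interlacing}
Let $y'$ be obtained from $y$ by deleting $y_a$. Write $\theta=\theta(y)$ and $\theta'=\theta(y')$.

\begin{lem}\label{lem:interlace}
These numbers can be ordered so that $0<\theta_1<\theta_1'<\theta_2<\dots<\theta'_{m-1}<\theta_m$.
\end{lem}

\begin{proof}
Replacing $q$ by $q^{-1}$ in \eqref{eq:theta} multiplies all of them by $q$, so assume $q>1$. Order the weights increasingly and put $y_0=0$. The $\theta_i$ are the solutions of $\psi(t)=1$, where
\[
\psi(t)=q^N\prod_b\frac{t-y_b/q}{t-y_b}.
\]
On $I_i=(y_{i-1},y_i/q)$, every factor is positive and decreasing. The function $\psi$ falls to $0$ there, starting from $+\infty$, or from $q^{N-m}>1$ if $i=1$. So there is exactly one solution $\theta_i$ in each $I_i$.

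Let $\chi$ be the corresponding function for $y'$. Its $i$-th interval is $I_i$ for $i<a$, contains $I_a\cup I_{a+1}$ for $i=a$, and is $I_{i+1}$ for $i>a$. We have $\psi<\chi$ on $I_i$ for $i\le a$, and $\psi>\chi$ on $I_i$ for $i>a$. This gives $\theta_i<\theta_i'$ for $i\le\min(a,m-1)$, and $\theta'_{i-1}<\theta_i$ for $i>a$. The other inequalities follow from the order of the intervals.
\end{proof}

Fix $\ell\ge0$, and put $\varepsilon_k(y)=e_k(\theta_{\ell+1},\dots,\theta_m)$.

\begin{prop}\label{prop:rootineq}
For $1\le k\le m-\ell$,
\[
\varepsilon_k(y)\ge\varepsilon_k(y')+\frac{[N-k-\ell]}{[N-k-\ell+1]}\,y_a\,\varepsilon_{k-1}(y').
\]
\end{prop}

\begin{proof}
For interlacing tuples $0<\phi_1<\phi_1'<\dots<\phi'_{s-1}<\phi_s$ and $1\le k\le s$, set
\[
\omega_k(\phi,\phi')=\frac{e_k(\phi)-e_k(\phi')}{e_{k-1}(\phi')}.
\]
Interlacing implies that
\[
\frac{\prod_i(t+\phi_i)}{\prod_i(t+\phi_i')}=t+b_0+\sum_i\frac{b_it}{t+\phi_i'}
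\]
with all $b_i>0$. Hence $\omega_k=b_0+\sum_ib_i\,e_{k-1}(\phi'\setminus\phi_i')/e_{k-1}(\phi')$. By Newton's inequalities for $\phi'\setminus\phi_i'$, each of these ratios is nonincreasing in $k$. So $\omega_k$ is nonincreasing in $k$.

Let $\psi,\psi'$ be obtained by deleting $\phi_1,\phi_1'$, and let $k<s$. Using $\phi_1<\phi_1'$ and then this monotonicity, we get
\begin{align*}
e_{k+1}(\phi)-e_{k+1}(\phi')
&\le\big(e_{k+1}(\psi)-e_{k+1}(\psi')\big)+\phi_1'\big(e_k(\psi)-e_k(\psi')\big)\\
&\le\omega_k(\psi,\psi')\big(e_k(\psi')+\phi_1'e_{k-1}(\psi')\big)=\omega_k(\psi,\psi')\,e_k(\phi').
\end{align*}
That is, $\omega_k(\psi,\psi')\ge\omega_{k+1}(\phi,\phi')$. Apply this $\ell$ times, starting from the pair $(\theta,\theta')$ of Lemma~\ref{lem:interlace}. The claim follows, because \eqref{eq:theta} gives $\omega_{k+\ell}(\theta,\theta')=y_a[N-k-\ell]/[N-k-\ell+1]$.
\end{proof}

\subsection{The second-largest eigenvalue}

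\begin{prop}\label{prop:bound}
Let $\ell\le j$ and $0\le k\le r$. Suppose $v\in V(y)P_{j+1,m}$ satisfies $vT_i=-v$ for $j-\ell<i<j$. Then
\[
\langle v\cS_k,v\rangle\le[N]\ff k\,\varepsilon_k(y)\,\langle v\cS_0,v\rangle.
\]
\end{prop}

\begin{proof}
We use induction on $j$, with $r$ fixed. The case $k=0$ is trivial. If $j=\ell$, then $v\in V_j^-$. The largest value of $\langle v\cS_k,v\rangle/\langle v\cS_0,v\rangle$ on this space is the largest eigenvalue of $Q_k=\cS_k\cS_0^{-1}$ on it. By Theorem~\ref{thm:column} and the positivity of the $\theta_i$, that eigenvalue is $[N]\ff k\varepsilon_k(y)$.

Let $j>\ell$. Write $v=\sum_av_a$, where $v_a$ is supported where $w_1=y_a$. The functions with this support form a copy of $V(y\setminus y_a)$ for the positions $2,\dots,m$, with its form rescaled by a positive constant. These copies are orthogonal, and each $v_a$ satisfies the hypothesis for $(m-1,j-1)$. Proposition~\ref{prop:opineq} and the induction hypothesis give
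\[
\langle v\cS_k,v\rangle\le[N]\ff k\sum_a\Big(\varepsilon_k(y\setminus y_a)+\frac{q^{N-r-1}[r-k+1]}{[N-k+1]}\,y_a\,\varepsilon_{k-1}(y\setminus y_a)\Big)\,y_a\langle v_a\wt\cS_0,v_a\rangle.
\]
Since $N-r-1\ge\ell$, comparing powers of $q$ term by term shows that
\[
q^{N-r-1}[r-k+1]\le q^\ell[N-k-\ell]\qquad\text{and}\qquad[N-k+1]\ge q^\ell[N-k-\ell+1].
\]
By Proposition~\ref{prop:rootineq}, each large bracket is therefore at most $\varepsilon_k(y)$. It remains to note that $\sum_ay_a\langle v_a\wt\cS_0,v_a\rangle=\langle v\cS_0,v\rangle$.
\end{proof}

\begin{theorem}\label{thm:second}
Let $q>0$, $n\ge2$ and $1\le k\le n$, and let $y_1,\dots,y_n$ be $q$-separated. Then $0<\theta_1\le\dots\le\theta_n$ in a suitable order, and the following hold.
\begin{enumerate}
\item[(a)] If $\mu$ has at least $\ell$ rows, every eigenvalue of $Q_k$ on $V(y)_\mu$ is real and at most $[n+1]\ff k\,e_k(\theta_{\ell+1},\dots,\theta_n)$.
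\item[(b)] The eigenvalues of $\Rh_{n,k}$ on $V(y)$ are nonnegative. The largest is $[n]\ff k\,e_k(y)$ and is simple. The second-largest is $[n+1]\ff k\,e_k(\theta_3,\dots,\theta_n)$.
\end{enumerate}
\end{theorem}

\begin{proof}
First let $q\ne1$, and let the separation be strict. For (a), we may assume $k\le r$, since otherwise $Q_k=0$. An eigenvalue $\eta$ on $V(y)_\mu$ has an eigenspace in $V(y)P_{j+1,n}$ that contains a copy of $S^\mu$. As $\mu$ has at least $\ell$ rows, this copy contains a nonzero $v$ as in Proposition~\ref{prop:bound}. Then $v\cS_k=\eta\,v\cS_0$, which proves (a). The eigenvalues of $\Rh_{n,k}$ are nonnegative because $Y_{n-k+1,n}\ge0$.

Every pair $(q,y)$ in the theorem is a limit of such pairs. So (a) and the nonnegativity hold in general. The $\theta_i$ stay positive in the limit, since their product is $e_n(y)/[n+1]$.

By Theorem~\ref{thm:blocks} and Proposition~\ref{prop:known}(c), the one-dimensional block $V(y)_\varnothing$ occurs once, and every other block that occurs has at least two rows. By Theorem~\ref{thm:column}, the eigenvalue on $V(y)_\varnothing$ is $[n+1]\ff ke_k(\theta)=[n]\ff ke_k(y)$. By (a), all other eigenvalues are at most $[n+1]\ff ke_k(\theta_3,\dots,\theta_n)$, which is strictly smaller. By Theorem~\ref{thm:column}, this bound is attained on $V(y)_{(1,1)}$, and that block occurs because $d^{(1,1)}=1$.
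\end{proof}

Some condition on the weights is needed when $q\ne1$. If all $y_a=1$ and $n\ge3$, the $\theta_i$ solve $q(qt-1)^n=(t-1)^n$. Some of them are not real, and $\Rh_{n,1}$ then has nonreal eigenvalues on $V(y)_{(1,1)}$.

\begin{question}
Does Theorem~\ref{main2} extend to all $q$, with derivatives replaced by $q$-derivatives?
\end{question}

\end{document}
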